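# Tessellations of manifolds with few flag-orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that if a closed $n$-manifold has a polytopal tessellation with $k$ flag-orbits, then either its universal cover has homology in codimension $O(\log k)$, or its fundamental group contains a free abelian group of rank $n-O(\log k)$. For aspherical manifolds the abelian group is virtually a direct factor, and it comes from an affine reflection group of type $\tilde D$. It follows that tessellations of hyperbolic $n$-space by compact polytopes have exponentially many flag-orbits. In high dimensions, an aspherical manifold with at most $n^2/64$ flag-orbits is covered by a torus, and a toroid with at most $n/16$ flag-orbits is equivelar.

## 1 Introduction

Regular tessellations leave little room for topology in high dimensions. For $n\ge5$, those of simply connected $n$-manifolds are the three regular tessellations of the sphere and the cubic tessellation $\{4,3^{n-2},4\}$ of $\mathbb E^n$ [3, 17]. This gives a central role to *toroids*, the quotients of Euclidean tessellations by lattices.

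Regular toroids were classified by Coxeter and Moser [4] in dimension two and by McMullen and Schulte [16] in general. Hartley, McMullen and Schulte [10] treated the other Euclidean space forms. A toroid is *equivelar* if it is covered by a regular tessellation. Equivelar toroids were classified by Brehm and Kühnel [1] for $n=2$, and by Hubard, Orbanić, Pellicer and Weiss [12] for $n=3$. Collins and Montero [2] determined those with at most $n$ flag-orbits in every dimension. For $n\ge5$, none of them has $k$ flag-orbits with $2<k<n$.

Much less is known when the universal cover is not regular. Matteo [14] classified the two-orbit convex polytopes and Euclidean tilings. He also showed that convex $k$-orbit polytopes have bounded dimension for each $k>1$ (see [15] and [5, Theorem 5.1]). Cunningham and Pellicer [5] ask which pairs $(k,n)$ occur, both for polytopes and for tilings.

Here we prescribe neither the tessellation nor the manifold. We prove that the alternative between spheres and tori persists up to exponentially many flag-orbits.

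Call a group $G$ of automorphisms *cellwise linear* if each cell can be realized as a convex polytope on which its stabilizer acts linearly. This covers isometry groups of tessellations of constant curvature, and all automorphism groups of simplicial or cubical manifolds. Logarithms are to base 2, and $c$ denotes one absolute constant.

**Theorem 1.** *Let $\mathcal U$ be a tessellation of a simply connected $n$-manifold, and let $G$ be a cellwise linear group with $k$ flag-orbits. Then at least one of the following holds.*

1. *$H_j(\mathcal U;\mathbb Q)\ne0$ for some $j\ge n-c\log 2k$.*
2. *$G$ contains $\mathbb Z^r$ for some $r\ge n-c\log 2k$.*

**Theorem 2.** *Suppose also that $\mathcal U$ is contractible and $n\ge3c\log 2k$. Then there is an integer $m$ with*
$$0\le m\le c\log 2k,\qquad \binom{n+1}{m}\le 2^{m+3}k,$$
*and a group $\hat G$ of automorphisms containing $G$ with index at most 2, with the following properties. The group $\hat G$ has a normal reflection subgroup $W$ of type $\tilde D_{n-m}$, and a subgroup $W\times Z$ of index at most 8. The factor $Z$ acts properly and cocompactly on an acyclic homology $m$-manifold.*

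**Corollary 3.** *Let $n$ be sufficiently large. Let $M$ be a closed aspherical $n$-manifold with a tessellation that has $k$ flag-orbits under a cellwise linear group. Then the statements in Table 1 hold.*

| Flag-orbits | Conclusion |
|---|---|
| $k\le 2^{n/(3c)-1}$ | $\pi_1(M)$ is virtually $\mathbb Z^{n-m}\times\pi'$, with $m$ as in Theorem 2 and $\pi'$ a Poincaré duality group of dimension $m$. |
| $k\le n^2/64$ | $M$ is finitely covered by a torus. |
| $k\le n/16$ | The universal cover is isomorphic to $\{4,3^{n-2},4\}$. A toroid in this range is one of the regular or two-orbit equivelar toroids of [2]. |

*Table 1: Aspherical manifolds with few flag-orbits.*

**Corollary 4.** *Every tessellation of $\mathbb H^n$ by compact convex polytopes has more than $2^{n/(3c)-1}$ flag-orbits under its group of isometries.*

Corollary 4 extends the absence of regular compact hyperbolic honeycombs for $n\ge5$. It may be compared with Vinberg's dimension bound for cocompact hyperbolic reflection groups [20].

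The orders of magnitude in Theorem 1 and in the last two rows of Table 1 are best possible. A product of regular tessellations of dimensions $m$ and $n-m$ has $\binom nm$ flag-orbits under the product group. Taking $\mathbb E^m\times S^{n-m}$ with $m=\lfloor n/2\rfloor$ shows that $\log 2k$ cannot be replaced by $o(\log 2k)$ in Theorem 1. A hyperbolic surface times a torus gives $k=\binom n2$. The tessellation by half-cubes and cross-polytopes gives non-equivelar toroids with $k=n-1$.

We do not optimize constants, and we do not list the toroids with $n/16<k\le n$. We also leave open whether cellwise linearity can be dropped.

## 2 Basic notions

### 2.1 Tessellations

A *tessellation* $\mathcal U$ of a simply connected $n$-manifold is a regular cell complex with three properties:

- every face has the face lattice of a convex polytope;
- any two faces meet in a face or not at all;
- the barycentric subdivision is a combinatorial $n$-manifold without boundary.

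The $n$-faces are called *cells*. We identify faces with their barycenters, and flags with the $n$-simplices of the subdivision. A *simplex of $\mathcal U$* means a simplex of this subdivision. Automorphisms act freely on flags.

A tessellation of a closed manifold is a quotient $\mathcal U/\pi$, where $\pi$ acts freely and cocompactly. A group of symmetries of the quotient lifts to a group $G$ with the same number of flag-orbits, in which $\pi$ has finite index.

For a flag $\Phi$ and $0\le i\le n$, let $\Phi^i$ be the flag differing from $\Phi$ exactly in its $i$-face. This defines the edge-colored *flag graph*, and flags $\Phi^w$ for words $w$. The cycle through $\Phi$ with colors $i-1,i$ has length $2p_i(\Phi)\ge6$. All other two-colored cycles have length 4.

The two-colored cycles bound the 2-cells of the cell structure dual to the subdivision. They therefore generate the fundamental group of the flag graph. This gives the following principle of Dress [9].

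**Lemma 5.** *Let $\Phi,\Psi$ be flags of simply connected tessellations of dimension $n$. If $p_i(\Phi^w)=p_i(\Psi^w)$ for all $i$ and $w$, then $\Phi^w\mapsto\Psi^w$ defines an isomorphism.*

### 2.2 Reflection groups

A *reflection* is an automorphism that interchanges some flag with an adjacent one. It reverses either zero or two edges of each two-colored cycle, so the reversed edges separate the flag graph. Hence the theory of reflection groups on manifolds applies; see [6], [7, §§8.2, 10.1, 10.7] and [18].

Let $\mathcal R$ be a set of reflections invariant under conjugation by $W=\langle\mathcal R\rangle$. Delete the edges reversed by members of $\mathcal R$, and let $D$ be the union of the flags in one remaining component. Let $S$ consist of the members of $\mathcal R$ that interchange a flag of $D$ with an adjacent flag. We use two facts.

**(R1)** $(W,S)$ is a Coxeter system, with $S$ possibly infinite, and $D$ is a strict fundamental domain. In particular, $D$ is a full subcomplex. The stabilizer of a simplex $\tau$ of $D$ is $W_{J(\tau)}$, where $J(\tau)$ is the set of $s\in S$ fixing $\tau$. A group $\Gamma$ of automorphisms containing $W$ and preserving $\mathcal R$ equals $W\rtimes\Gamma_D$.

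**(R2)** Let $K\subseteq S$ be *spherical*, that is, let $W_K$ be finite. The fixed set of $W_K$ is empty or is a homology manifold of dimension $n-|K|$. In particular, $|J(\tau)|\le n$. If $\mathcal U$ is contractible, then this fixed set and its intersection $D_K$ with $D$ are non-empty and acyclic.

Let $F$ be a face in $D$ and $s\in J(F)$. Then $s$ interchanges some flag $\Phi$ containing $F$ with some $\Phi^i$.

- If $i<\dim F$, then $s$ fixes every face containing $F$. We call $s$ *lower* at $F$.
- If $i>\dim F$, then $s$ fixes every face contained in $F$. We call $s$ *upper* at $F$.

Lower and upper reflections commute, since their commutator fixes the flags through $F$.

We identify subsets of $S$ with their Coxeter diagrams. A connected spherical diagram with at least nine nodes has type $A$, $B$ or $D$. It is thus a path with at most one end *decorated* by a fork or by an edge labeled 4. A path with two decorated ends is affine, of type $\tilde B$, $\tilde C$ or $\tilde D$.

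Throughout, $\ell=\log 2k$, and the constants in $O(\ell)$ are absolute.

## 3 Few-orbit convex polytopes

In this section $P\subset\mathbb R^d$ is a convex $d$-polytope, and $G\le O(d)$ preserves $P$ with $k$ flag-orbits. Write $b(F)$ for the centroid of the vertices of a face $F$, and assume $b(P)=0$. We show that $G$ contains the rotations of an irreducible reflection group of almost full rank.

A *turn* is a rotation of order 3 fixing a subspace of codimension 2. Its *plane* is the orthogonal complement of that subspace. Two turns generating a finite group lie in a copy of $SO(4)$. In each factor of $SO(4)/\{\pm1\}=SO(3)\times SO(3)$ they generate $C_3$, $\mathrm{Alt}(4)$ or $\mathrm{Alt}(5)$, so only finitely many relative positions occur. Hence there is an absolute $\delta>0$ such that their planes are either orthogonal or contain unit vectors with inner product at least $\delta$.

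Fix $L\ge9$ with $6/(L-1)<\delta^2$. A *standard subgroup* is the rotation group of a regular $L$-simplex centered at $0$, acting trivially on the orthogonal complement. It is isomorphic to $\mathrm{Alt}(L+1)$, and its 3-cycles are turns. Its *roots* are the unit vectors parallel to the edges of the simplex.

Let $\Sigma$ be the set of roots of all standard subgroups of $G$, and let $s_\alpha$ be the reflection in $\alpha^\perp$. Finite groups generated by rotations were classified by Lange and Mikhailova [13]. The special case we need has a short direct proof.

**Lemma 6.** *$\Sigma$ is a root system whose components have type $A$ or $D$. If $\alpha,\gamma$ lie in the same component, then $s_\alpha s_\gamma\in G$.*

*Proof.* Let $A\le G$ be standard, and let $h\in G$ be a turn with plane $\Pi$. Scale the simplex of $A$ to have edge length $\sqrt2$. The squared lengths of the projections of its $L+1$ vertices to $\Pi$ add up to at most 2. So three of them are at most $2/(L-1)$. Every unit vector in the plane of the corresponding 3-cycle then has projection of length at most $\sqrt{6/(L-1)}<\delta$. That plane is therefore orthogonal to $\Pi$, and $A$ has a root $\beta\perp\Pi$.

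It follows that, for every root $\alpha$ of $A$, the reflection $s_\alpha$ agrees on $\Pi$ with $s_\alpha s_\beta\in A$. Let $N$ be generated by the standard subgroups of $G$. Applying the above to their 3-cycles shows that $s_\alpha$ normalizes $N$ and permutes these subgroups. Thus $\Sigma$ is a root system. Every root lies in a subsystem $A_L$, so the components have type $A$ or $D$.

Every $\gamma\in\Sigma$ lies in the plane of a turn in $G$, so $s_\alpha s_\gamma s_\alpha$ is conjugate to $s_\gamma$ under $N$. Hence $W(\Sigma)/N$ is abelian. The reflections of one component are conjugate, so they have the same image in this quotient. ∎

Call an index $i$ *good* for a flag $\Phi=(F_0,\dots,F_{d-1})$ if some $s_\alpha$ with $\alpha\in\Sigma$ carries the centroids of the faces of $\Phi$ to those of $\Phi^i$. The vectors $b(F_j)$ form a basis, and $\alpha\perp b(F_j)$ for $j\ne i$. So the roots of distinct good indices are linearly independent.

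**Lemma 7.** *There is an absolute $c_1\ge1$ such that all but at most $c_1\ell$ indices are good for any given flag. The roots of these indices can be taken from $O(\ell)$ components of $\Sigma$.*

*Proof.* A *window* is a set of $L+2$ consecutive indices. Its *inner* indices are all but the first and the last. Consider the windows whose first index lies in a fixed residue class modulo $L+3$. They determine sections $Q_1,\dots,Q_p$ of $P$, each of rank $L+2$.

Let $H\le G$ fix the faces of $\Phi$ outside these windows. Then $H$ acts freely on the product of the flag sets of the $Q_j$, with at most $k$ orbits. Let $H_j$ be the group induced on $Q_j$ by the elements of $H$ that act trivially on $Q_{j+1},\dots,Q_p$. Then $|H|=\prod|H_j|$, so
$$\prod_j\frac{\#\{\text{flags of }Q_j\}}{|H_j|}\le k .$$
The factors are integers. Hence $H_j$ is flag-transitive, and so equals $\operatorname{Aut}(Q_j)$, for all but $\log k$ values of $j$.

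The same holds with the order of the windows reversed. Take commutators of elements of the two kinds. For all but $2\log k$ values of $j$, we find that $Q_j$ is regular and that $H$ contains the commutator subgroup of $\operatorname{Aut}(Q_j)$, acting trivially on the other sections. Call these windows good. Over all residue classes, only $O(\ell)$ windows are not good.

In a good window, $Q_j$ is combinatorially a simplex, a cube or a cross-polytope [17, Theorem 1B9]. The section on the inner indices is therefore an $L$-simplex. So $G$ has a subgroup $A\cong\mathrm{Alt}(L+1)$ that acts naturally on this simplex and fixes $F_i$ for every index $i$ that is not inner.

The group $A$ fixes the $(d-L)$-dimensional span of the corresponding vectors $b(F_i)$. It also permutes naturally the $L+1$ distinct centroids of the faces that form the vertices of the inner section. Hence $A$ is standard.

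For inner $i$, let $s_i$ be the transposition of the inner section that changes only the $i$-face of $\Phi$. It acts on $\mathbb R^d$ as the reflection in a root of $A$. For inner $j$, the stabilizers of $F_j$ in $\mathrm{Alt}(L+1)$ and in $\mathrm{Sym}(L+1)$ have the same orbits on letters, and so the same fixed vectors. Thus $s_i$ fixes $b(F_j)$ for all $j\ne i$. It moves $b(F_i)$ as $s_is_j\in A$ does, for any inner $j\ne i$. So $i$ is good.

Finally, consecutive good windows share an inner index, so their roots lie in the same component. ∎

**Lemma 8.** *Let $\Sigma=\Sigma'\sqcup\Sigma''$, where both parts are $G$-invariant unions of components. Then*
$$d-\max(\operatorname{rank}\Sigma',\operatorname{rank}\Sigma'')\le c_1\log 2k .$$

*Proof.* We use induction on $d$. If $\Sigma$ is empty, apply Lemma 7. Otherwise, consider a facet $F$ and its stabilizer, with $k(F)$ flag-orbits on $F$. The root system of this stabilizer lies in $\Sigma$, is parallel to $F$, and inherits the partition. Moreover, $k$ is the sum of the numbers $k(F)$ over the orbits of facets.

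If there are at least two orbits, choose $F$ with $k(F)\le k/2$. Passing to $F$ lowers the left side by at most 1 and the right side by at least $c_1$.

Suppose there is one orbit. A non-empty invariant set of roots cannot be parallel to $F$, since it would then be parallel to every facet. So each non-empty part loses rank on passing to $F$, and the left side does not decrease. ∎

**Proposition 9.** *If $d/\ell$ exceeds a suitable absolute constant, then $\Sigma$ has a component $\Sigma_0$ of rank $d-O(\ell)>d/2$. For each flag, all but $O(\ell)$ indices are good with root in $\Sigma_0$.*

*Proof.* By Lemma 7, some $O(\ell)$ components have total rank $d-O(\ell)$. Hence the number $t$ of components is $O(\ell)$.

Any division of the components into two classes is preserved by a subgroup of index at most $2^t$. This subgroup contains all standard subgroups, and it has at most $2^tk$ flag-orbits. By Lemma 8, one of the two classes has rank $d-O(\ell)$.

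If all components had rank below $d/3$, we could choose both classes of rank at most $2d/3$, which is a contradiction. So some component $\Sigma_0$ has rank at least $d/3$. Dividing it from the others shows that its rank is $d-O(\ell)$. The last assertion follows from Lemma 7 and linear independence. ∎

We call these indices *principal* for the flag. If $i$ and $j$ are principal for $\Phi$, then $\Phi^i$ and $\Phi^j$ lie in the same $G$-orbit, by Lemma 6.

## 4 Few-orbit tessellations of manifolds

Let $\mathcal U$ and $G$ be as in Theorem 1. We may assume that $n/\ell$ exceeds any fixed absolute constant, since otherwise the theorem holds with $j=0$.

### 4.1 Reflections

The group $G$ need not contain reflections. We first show that the tessellation has many.

**Lemma 10.** *There is a group $\hat G$ of automorphisms containing $G$ with index at most 2, and a normal reflection subgroup $W$ with $D$ and $S$ as in (R1), such that the following hold.*

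1. *All members of $S$ are conjugate in $W$. In particular, $S$ is connected.*
2. *Each flag $\Phi$ of $D$ is interchanged with $\Phi^i$ by a member of $S$, for all but $O(\ell)$ indices $i$.*
3. *There is an integer $q=O(\ell)$ such that, for every incident vertex $E$ and cell $C$ in $D$, the diagram $J(E)\cap J(C)$ has a connected subdiagram $\Delta(E,C)$ with at least $n-q$ nodes.*

*If $\mathcal U$ is Euclidean and $G$ consists of isometries, then so does $\hat G$.*

*Proof.* Realize the cells equivariantly as convex polytopes on which their stabilizers act orthogonally, and apply Proposition 9. Every flag of $\mathcal U$ then has $n-O(\ell)$ principal indices, taken in its cell.

For a flag-orbit $x$, put $\varepsilon(x)=x^i$ with $i$ principal. This does not depend on $i$, and $\varepsilon(\varepsilon(x))=x$ will follow from the next identity. Given $j$, choose $i$ principal for both $x$ and $x^j$, with $|i-j|\ge3$. Then
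$$\varepsilon(x^j)=x^{ji}=x^{ij}=\varepsilon(x)^j,\qquad p_j(\varepsilon(x))=p_j(x).$$
By Lemma 5, whenever $i$ is principal for $\Phi$ there is a reflection $\rho$ interchanging $\Phi$ and $\Phi^i$. It induces $\varepsilon$ on the set of flag-orbits. Let $\hat G$ consist of the automorphisms that induce $\varepsilon$ or the identity. Then $[\hat G:G]\le2$.

Let $C$ be the cell of $\Phi$. For any flag $\Psi$ of $C$, the flag $\rho\Psi$ is $G$-equivalent to $\Psi^j$ with $j$ principal for $\Psi$. So some orthogonal map carries the centroids of $\Psi$ to those of $\rho\Psi$. For adjacent flags these maps agree on a hyperplane and treat its two sides in the same way, so they coincide. Thus $\rho$ acts on $C$ as the linear reflection belonging to $i$. In the Euclidean case, the same argument over all flags shows that $\rho$ is an isometry.

By Lemma 6, the stabilizer $\hat G_C$ acts linearly and contains the whole reflection group of $\Sigma_0=\Sigma_0(C)$. Let $\mathcal R$ consist of the reflections of these groups, over all cells. This set is $\hat G$-invariant, and (2) holds.

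The flags $\Phi$ and $\Phi^n$ have a common principal index $i\le n-2$, so neighboring cells share a reflection. The reflections of each $\Sigma_0$ are conjugate, and (1) follows.

For (3), apply Proposition 9 to the vertex figure of $C$ at $E$, cut out by a hyperplane invariant under $G_C\cap G_E$. We obtain an irreducible root system of rank $n-O(\ell)$, which must lie in $\Sigma_0(C)$. Its reflections belong to $W$ and fix $E$ and $C$. They therefore lie in the group generated by one component of $J(E)\cap J(C)$. That component has at least as many nodes as the rank. ∎

### 4.2 The Coxeter diagram

For a vertex or a cell $X$ in $D$, let $\Delta(X)$ be the component of $J(X)$ with more than $n/2$ nodes. It has type $A$, $B$ or $D$, and at most $n$ nodes.

For a tree $\Delta$, let $\Delta^j$ be the result of deleting all leaves $j$ times. The diagram $\Delta(E,C)$ omits at most $q$ nodes of each of $\Delta(E)$ and $\Delta(C)$. Hence
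$$\Delta(E)^{j+q}\cup\Delta(C)^{j+q}\subseteq\Delta(E,C)^j\subseteq\Delta(E)^j\cap\Delta(C)^j .$$
For a face $F$ in $D$, define
$$\Theta(F)=\bigcap_C\Delta(C)^{q+2},\qquad K(F)=J(F)\cup\Theta(F),$$
where $C$ ranges over the cells in $D$ that contain $F$. These definitions are $\hat G_D$-equivariant, and $\Theta(F)\subseteq\Theta(F')$ when $F\le F'$. For any vertex $E$ and cell $C$ in $D$ with $E\le F\le C$, we have
$$\Delta(E)^{2q+2}\subseteq\Theta(F)\subseteq\Delta(E,C)^2.\tag{1}$$
Thus $\Theta(F)$, an intersection of subpaths of $\Delta(E)$, is a path with $n-O(\ell)$ nodes.

**Lemma 11.** *We have $|K(F)|\le n+O(\ell)$. The component of $K(F)$ containing $\Theta(F)$ is spherical or has type $\tilde B$, $\tilde C$ or $\tilde D$. All other components are spherical.*

*Proof.* Choose a flag of $D$ through $F$, with vertex $E$ and cell $C$. By Lemma 10(2), $J(F)\cap J(C)$ has $n-O(\ell)$ nodes. Since $\Theta(F)\subseteq J(C)$ and $|J(C)|\le n$, the size bound follows.

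The components not containing $\Theta(F)$ lie in $J(F)$, so they are spherical. Let $T$ be the remaining component, and call the components of $T\setminus\Theta(F)$ *branches*. A branch is a connected subset of $J(F)$, so it is entirely lower or entirely upper. Accordingly, it lies in $\Delta(C)$ or in $\Delta(E)$.

By (1), every node of $\Theta(F)$ has degree 2 in both $\Delta(C)$ and $\Delta(E)$. The two outside neighbors of $\Theta(F)$ lie in $\Delta(E,C)$, so they are the same in both diagrams. Each branch contains exactly one of these neighbors. Hence at most one branch is attached at each end of $\Theta(F)$, and each branch is a path whose far end may be decorated. ∎

### 4.3 Homology

Let $C_*$ be the rational chain complex of the cell structure dual to the barycentric subdivision.

**Lemma 12.** *Let $f:C_*\to P_*$ be an augmentation-preserving $\hat G$-chain map, where $P_*$ is concentrated in degrees $0,\dots,d$. Suppose each $P_i$ has a basis that $\hat G$ permutes up to sign, with finite stabilizers. Then $H_j(\mathcal U;\mathbb Q)\ne0$ for some $j\ge n-d$.*

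*Proof.* Passing to a subcomplex that contains the image, we may assume that the bases consist of finitely many orbits. Both complexes then consist of finitely generated projective $\mathbb Q\hat G$-modules. Apply $\operatorname{Hom}_{\hat G}(-,\mathbb Q\hat G)$. The dual of $C_*$ computes $H^*_c(\mathcal U;\mathbb Q)$.

Suppose this cohomology vanishes in degrees at most $d$. By projectivity, we can construct a null-homotopy of the dual of $f$, starting in degree $d$ and working downwards. Dualizing again shows that $f$ is null-homotopic. This is absurd, because $f$ preserves the augmentation. So $H^i_c(\mathcal U;\mathbb Q)\ne0$ for some $i\le d$, and Poincaré duality gives the result. ∎

*Proof of Theorem 1.* Suppose some $K(F)$ is not spherical. By Lemma 11, $W$ contains an affine Weyl group of rank $n-O(\ell)$. Its translations give alternative (2), since $[\hat G:G]\le2$.

Now suppose every $K(F)$ is spherical. We construct two short complexes.

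For a simplex $\tau$ of $D$, put $K(\tau)=\bigcap_{F\in\tau}K(F)$. This set contains $J(\tau)$. By (1) and Lemma 11, its size differs from $n$ by $O(\ell)$. Hence the poset of cosets $wW_{K(\tau)}$ has an order complex of dimension $O(\ell)$. Let $A_*$ be its rational chain complex. The assignment $w\tau\mapsto wW_{K(\tau)}$ is well defined, order-reversing and $\hat G$-equivariant. After subdivision, it induces a chain map $C_*\to A_*$. The stabilizers in $W$ of the simplices of this order complex are finite.

Let $B_*$ be the complex of $W$-coinvariants of $C_*$. If $J(\tau)\ne\emptyset$, then a reflection reverses the orientation of the dual cell of $\tau$, so that cell vanishes in $B_*$. Thus $B_p$ has a basis indexed by the simplices $\tau$ of $D$ that have codimension $p$ and satisfy $J(\tau)=\emptyset$. By Lemma 10(2), such simplices have codimension $O(\ell)$. The group $\hat G/W\cong\hat G_D$ permutes this basis up to sign, with finite stabilizers.

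Consequently $A_*\otimes B_*$ has length $O(\ell)$, and its basis elements have finite stabilizers in $\hat G$. Over $\mathbb Q$ there is an equivariant diagonal approximation $C_*\to C_*\otimes C_*$, by acyclic carriers and averaging. Composing gives a map $C_*\to A_*\otimes B_*$. Lemma 12 now yields alternative (1). ∎

## 5 Few-orbit tessellations of aspherical manifolds

In this section $\mathcal U$ is contractible, and we keep the notation of Section 4. By the proof of Theorem 1, some $K(F)$ has an affine component with $n-O(\ell)$ nodes. We show that the whole diagram $S$ is affine.

**Lemma 13.** *There is an affine diagram $T\subseteq S$ with $n-O(\ell)$ nodes, and a node $t\in T$, such that $T$ is a component of $K(F)$ for every face $F$ in $D_{T\setminus t}$.*

*Proof.* Delete a central node from an affine component as above. This leaves two spherical diagrams $T_1,T_2$, each with a decorated end and at least $n/3$ nodes. By (R2), $D_{T_1\cup T_2}$ is non-empty and connected.

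Let $F$ be a face in $D_{T_1\cup T_2}$, and choose a vertex $E\le F$ and a cell $C\ge F$ in $D$. Each $T_i$ is lower or upper at $F$. By its size, it lies in $\Delta(C)$ or in $\Delta(E)$, and it meets $\Theta(F)$. So the component $T$ of $K(F)$ containing $\Theta(F)$ has two decorated ends. By Lemma 11, it is affine and consists of $T_1$, $T_2$ and the subpath of $\Theta(F)$ that joins them.

Since $\Theta(F)\subseteq\Theta(F')$ for $F\le F'$, incident faces give the same $T$. By connectedness, $T$ is independent of $F$. Take any $t\in T\setminus(T_1\cup T_2)$. ∎

Put $r=|T|-1$ and $m=n-r$, and let $Y$ be the fixed set of $W_{T\setminus t}$. By (R2), $Y$ is an acyclic homology $m$-manifold. In particular, $0\le m=O(\ell)$.

**Lemma 14.** *We have $S=T$, and this diagram has type $\tilde D_r$. The kernel $Z$ of the action of $\hat G_D$ on $S$ acts properly and cocompactly on $Y$.*

*Proof.* Let $S'$ be the set of nodes outside $T$ that fix some face in $D_{T\setminus t}$. By Lemma 13, they commute with $T$.

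The stabilizer of a point of $D_{T\setminus t}$ has the form $W_{T\setminus t}\times W_{J'}$ with $J'\subseteq S'$. The translates of $D$ by this stabilizer cover a neighborhood of the point. Hence $W_{S'}D_{T\setminus t}$ is open and closed in $Y$, so it equals $Y$.

Let $Z\le\hat G_D$ now denote the subgroup fixing every node of $T\setminus t$. It preserves $D_{T\setminus t}$, so it also fixes $t$, by Lemma 13. It acts cocompactly on $D_{T\setminus t}$, because $\hat G_D$ has finitely many orbits on pairs consisting of a simplex $\tau$ and an ordered subset of $J(\tau)$.

Therefore the group
$$H=W_T\times(W_{S'}\rtimes Z)$$
acts properly and cocompactly on the acyclic homology $n$-manifold $\mathbb E^r\times Y$. This gives
$$H^n(H;\mathbb QH)=H^n_c(\mathbb E^r\times Y;\mathbb Q)\ne0 .$$

It follows, as in Strebel's theorem [19], that $H$ has finite index in $\hat G$. Indeed, otherwise the flag graph modulo $H$ is infinite, connected and locally finite. Pushing values to infinity along this graph shows that every $H$-equivariant $n$-cochain on $\mathcal U$ is a coboundary. Since $\mathcal U$ is acyclic, this would give $H^n(H;\mathbb QH)=0$.

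Suppose $S\ne T$. As $S$ is connected, some $s\notin T$ is adjacent to $T$, and then $s\notin S'$. So $H\cap W_{T\cup s}=W_T$. But a proper standard parabolic subgroup of an infinite irreducible Coxeter group has infinite index [8]. This is a contradiction.

Hence $S=T$ and $S'=\emptyset$, and $Z$ is the stated kernel. All nodes are conjugate, so no edge is labeled 4 and the type is $\tilde D_r$. ∎

The diagram $\tilde D_r$ has eight automorphisms, so $W\times Z$ has index at most 8 in $\hat G$. It remains to bound $m$.

**Lemma 15.** $\displaystyle\binom{n+1}{m}\le2^{m+3}k$.

*Proof.* Order $S$. Label each face $F$ in $D$ by the first node not in $J(F)$. This labeling is $Z$-invariant. Send $F$ to the vertex of the fundamental alcove of $W$ in $\mathbb E^r$ opposite to its label. This extends to a $W$-equivariant simplicial map $\varphi:\mathcal U\to\mathbb E^r$.

Let $I\subseteq\{0,\dots,n\}$ have $r+1$ elements. Let $\mathcal U_I$ be the full subcomplex on the faces with dimensions in $I$. It is a deformation retract of the complement of a subcomplex of dimension $m-1$. Hence its reduced homology vanishes in degrees below $r$.

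The rational simplicial chains of $\mathbb E^r$ form a projective resolution of $\mathbb Q$ of length $r$. So they admit an augmentation-preserving $W$-chain map $\psi$ to the chains of $\mathcal U_I$, and $\varphi_*\psi$ is homotopic to the identity. As $H^r(W;\mathbb QW)\ne0$, the map $\varphi_*$ cannot vanish on the $r$-chains of $\mathcal U_I$. Thus some flag of $D$ has distinct labels on its faces with dimensions in $I$.

A flag using all $r+1$ labels, with multiplicities $\mu_s$, serves in this way for
$$\prod_s\mu_s\le2^{\sum_s(\mu_s-1)}=2^m$$
sets $I$. The flags of $D$ form at most $8k$ orbits under $Z$, and there are $\binom{n+1}{m}$ sets $I$. ∎

This proves Theorem 2.

*Proof of Corollary 4.* With finitely many flag-orbits, the isometry group is a cocompact discrete group of isometries of $\mathbb H^n$. It therefore contains no $\mathbb Z^2$. By Theorem 2, $n<3c\log 2k$. ∎

*Proof of the first two rows of Table 1.* Let $\pi=\pi_1(M)$, and let $\Lambda$ be the translation lattice of $W$. Then $(\pi\cap\Lambda)\times(\pi\cap Z)$ has finite index in $\pi$. The torsion-free group $\pi'=\pi\cap Z$ acts freely and cocompactly on $Y$. So it is a Poincaré duality group of dimension $m$.

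We have $m\le n/3$, and $2^{-m}\binom{n+1}{m}$ increases with $m$ in this range. Hence $m\ge2$ implies $k>n^2/64$. If $m\le1$, then $Y$ is a point or a line, and $\pi$ is virtually $\mathbb Z^n$. A finite cover of $M$ is then a homotopy torus. By [11], a further finite cover is a torus. ∎

## 6 Few-orbit toroids

We finish with the last row of Table 1.

**Theorem 16.** *Let $n$ be sufficiently large, let $\mathcal U$ be contractible, and let $G$ be cellwise linear with $k\le n/16$ flag-orbits. Then $\mathcal U$ is isomorphic to $\{4,3^{n-2},4\}$. If $\mathcal U$ is Euclidean and $G$ consists of isometries, then $\mathcal U$ is the regular tessellation by cubes.*

*Proof.* Lemma 15 gives $m=0$. So $S$ has type $\tilde D_n$, and $Z$ is finite.

Suppose $Z$ has an element of prime order $p$. By Smith theory, its fixed set is an $\mathbb F_p$-acyclic complex of dimension less than $n$. The lattice $\mathbb Z^n\le W$ acts freely on this complex, which is impossible. Hence $Z$ is trivial, and $D$ contains at most $8k\le n/2$ flags.

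Call an index $i$ *free* if $D$ contains a pair $\Phi,\Phi^i$. If $i$ is not free, then all flags of $D$ have the same $i$-face $F_i$, and each is interchanged with $\Phi^i$ by some $t_i(\Phi)\in S$.

Let $I$ be a maximal interval of free indices. By connectedness, the flags of $D$ have at least $|I|+1$ different restrictions to $I$. Since $D$ is full, restrictions to different intervals can be combined arbitrarily. So $\prod_I(|I|+1)\le n/2$. For large $n$, there is therefore a maximal interval $[a,b]$ of non-free indices with $b-a\ge4$.

For $a<i<b$, the node $t_i=t_i(\Phi)$ does not depend on $\Phi$, because every free index differs from $i$ by at least 2. Every other node fixes $F_i$, so $J(F_i)=S\setminus t_i$. Consecutive nodes $t_{i-1}(\Phi),t_i(\Phi)$ are adjacent in $S$, since their product has order $p_i(\Phi)\ge3$.

Suppose $a=0$. Only one reflection is lower at the edge $F_1$, namely $t_0$. So $t_0$ commutes with every node except $t_1$. Thus $t_0$ is a leaf, and $t_1$ is a branch node with a second leaf $t_0'$. The nodes $t_0,t_1,t_0'$ form a connected subset of $J(F_2)$, so all three are lower at $F_2$. They generate $\mathrm{Sym}(4)$, which would act faithfully on a polygon. This is impossible, so $a\ge1$.

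Now $a-1$ is free. Choose $\Phi$ and $\Phi^{a-1}$ in $D$. The nodes $t_a(\Phi)$ and $t_a(\Phi^{a-1})$ are distinct, since otherwise one reflection would fix two facets of $F_a$ while moving $F_a$. Both are adjacent to $t_{a+1}$, and so is $t_{a+2}$. Hence $t_{a+1}$ is a branch node. Dually, $b\le n-1$ and $t_{b-1}$ is a branch node.

The path joining the branch nodes of $\tilde D_n$ has $n-3$ nodes. Therefore $a=1$ and $b=n-1$, and $p_i=3$ for $2\le i\le n-1$.

The lower reflections at $F_2$ are the two leaves attached to $t_2$, and they generate a group of order 4. Exactly two flags of the polygon $F_2$ occur in $D$, namely those through $F_1$. So $F_2$ has eight flags, and $p_1=4$. Dually, $p_n=4$. By Lemma 5, $\mathcal U$ is isomorphic to the cubic tessellation.

In the Euclidean case, $W$ consists of isometries. Up to similarity, it is the standard affine Weyl group. The two vertices and the two cells in $D$ are each fixed by $n$ nodes. Their barycenters are therefore the corners of the alcove opposite to the four leaves. In standard coordinates, the vertices are $0$ and $e_1$, and the cells are centered at $(\tfrac12,\dots,\tfrac12,\pm\tfrac12)$. Each of these cells is the convex hull of the orbits of $0$ and $e_1$ under its stabilizer, which is a unit cube. ∎

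For a toroid $\mathcal U/\Lambda$, apply Theorem 16 to the normalizer of $\Lambda$ in the symmetry group of $\mathcal U$. If $k\le n/16$, the toroid is equivelar. By the theorem of Collins and Montero [2], it then has at most two flag-orbits and appears in their classification. This completes the proof of Corollary 3.
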